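# Snapshot-based measurement of the central charge: quantum Hall edges and their stress tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum gas microscopes can now prepare fractional quantum Hall states and image them atom by atom. The number entropy of such images has been proposed as a way to estimate the central charge $c$, but this estimate does not converge to $c$ in large systems. Here we construct one that does. It uses two- and three-point correlations of occupation numbers along one edge of a single ground state. It needs neither the Hamiltonian nor the edge velocities, and it covers non-Abelian edges. Assuming the standard conformal description of the edge, we prove convergence with polynomially many snapshots, also in the presence of atom loss. The observables must span the stress tensor. We show how to ensure this for Laughlin edges, and reduce it to a rank test on the data for Moore–Read and Read–Rezayi edges. In the lowest Landau level, we also derive a sum rule that gives $c$ from two-point correlations alone.

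***Introduction.—*** The central charge of a chiral edge characterizes topological order beyond the Hall conductance. It equals $1$ for Laughlin states, $3/2$ for the Moore–Read state and $3k/(k+2)$ for the $\mathbb Z_k$ Read–Rezayi states [1–3]. With a bosonic Laughlin state realized in an optical lattice [4], it is natural to ask whether $c$ can be read from Fock basis snapshots. Palm *et al.* [5] proposed to fit the particle number entropy to the scaling form of the entanglement entropy. Their simulations gave reasonable agreement for the $1/2$-Laughlin state on three coupled chains.

Other approaches need further resources or special states. Shannon–Rényi entropies have yielded $c$ for spin chains on a quantum processor [6], but they rely on exponentially small bit-string probabilities in suitable bases. Loschmidt echoes require controlled dynamics [7]. Ground-state overlaps [8] and modular commutators [9] apply to chiral phases, but are not occupation measurements. The bulk structure factor contains $c$ for rotationally invariant model wave functions [10]. Snapshots have also been proposed for measuring defect entropies and for testing conformal symmetry [11].

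Closest in method to this work are Monte Carlo studies of classical critical points [12,13]. They build a lattice stress tensor from its rotational symmetry, and calibrate it through finite-size scaling or a Ward identity. At a quantum Hall edge no symmetry isolates the stress tensor. It is masked by the charge current, and its charged and neutral parts enter each observable with independent, unknown weights.

Here, we remove both obstacles using the snapshots themselves. To our knowledge, this gives the first convergent estimator of $c$ for lattice quantum Hall edges that uses only occupation snapshots and has a polynomial sample bound. All results are analytical.

***Model.—*** Our main example is the Hofstadter–Bose–Hubbard model of Ref. [5],

$$
\hat{\mathcal H}=-\sum_{x,y}\left(t_x\hat a^\dagger_{x+1,y}\hat a_{x,y}+t_ye^{2\pi i\alpha x}\hat a^\dagger_{x,y+1}\hat a_{x,y}+\mathrm{H.c.}\right)+\frac U2\sum_{x,y}\hat n_{x,y}(\hat n_{x,y}-1).\tag{1}
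$$

We use only that the bulk is gapped and that an edge along $x$ is described by a unitary chiral conformal field theory (CFT). We consider the ground state of a long, wide sample.

Let $O_1(x),\dots,O_m(x)$ be bounded functions of the occupations near column $x$ and close to the edge. Examples are chain-resolved densities and their products, with occupations capped at some maximum. Our physical assumption is the usual expansion of local observables in edge fields [1,14],

$$
O_a(x)=\langle O_a\rangle+\sum_{i=1}^r\left[A_{ai}J_i(x)+B_{ai}\partial_xJ_i(x)\right]+W_a(x)+\dots\tag{2}
$$

The $J_i$ are independent currents of dimension one, and the $W_a$ are quasi-primary fields of dimension two. The dots denote higher dimensions and oscillating terms. All coefficients are unknown. We require that $A$ has rank $r$, and label the observables so that its first $r$ rows are independent. For the states listed above $r=1$, and $O_1$ can be the density $\rho$ summed over the chains near the edge.

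Equation (2) is meant as a scaling limit. Take a fixed linear combination of the $O_a$ and their derivatives, with leading dimension $\Delta$. Sum it against a smooth window of size $\ell$ and multiply by $\ell^{\Delta-1}$. Connected correlators of such variables in disjoint windows then approach their CFT vacuum values, with errors $O(\ell^{-\omega})$ for some $0<\omega\le1$. Corrections of dimension three give $\omega=1$.

***Central charge.—*** We first recall why a new estimator is needed. For a cut through the middle of a strip of length $L_x$, the entanglement entropy grows as $(c/6)\log L_x$. The number entropy instead obeys

$$
S_n\le\tfrac12\log\log L_x+O(1),\tag{3}
$$

as is known from studies of symmetry-resolved entanglement [15]. Thus $6S_n/\log L_x$ tends to zero for every $c$. If any fixed fraction of the atoms is lost in imaging, it tends to three (Sec. S1). The agreement found in Ref. [5] is therefore limited to finite sizes.

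We use the algebra of dimension-two fields instead. Let $\mathcal V$ be the real vector space of Hermitian quasi-primaries of dimension two. Conformal invariance gives [16]

$$
\langle W(x_1)W'(x_2)\rangle=\frac{g(W,W')}{x_{12}^4},\qquad
\langle W(x_1)W'(x_2)W''(x_3)\rangle=\frac{\mathcal C(W,W',W'')}{x_{12}^2x_{13}^2x_{23}^2},\tag{4}
$$

where $x_{ij}=x_i-x_j$. The form $g$ is positive definite and $\mathcal C$ is symmetric. No velocity enters at equal times. The stress tensor $T$ satisfies

$$
g(T,T)=\frac c2,\qquad \mathcal C(T,W,W')=2g(W,W'),\tag{5}
$$

the second relation being the conformal Ward identity. In mathematical terms, $T/2$ is the unit of the Griess algebra [17].

The Ward identity determines $T$ within any subspace $\mathcal S\subseteq\mathcal V$ that contains it. Suppose that $\tau\in\mathcal S$ solves

$$
\mathcal C(\tau,W,W')=2g(W,W')\quad\text{for all }W,W'\in\mathcal S.\tag{6}
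$$

Setting $W=T$ and using Eq. (5) gives $g(\tau,W')=g(T,W')$ for all $W'\in\mathcal S$. Hence $\tau=T$ and

$$
c=2g(\tau,\tau).\tag{7}
$$

These equations hold in any basis of $\mathcal S$. We therefore never need to know how the lattice observables normalize or mix the fields.

***Measuring the central charge from snapshots.—*** Fix a smooth, even function $f\ge0$ with unit integral and support in $[-\frac14,\frac14]$. The protocol has four steps.

1. In each snapshot, form sums over three disjoint windows $s=-1,0,1$,
$$
X_a[s]=\sum_xf(x/\ell-s)\,O_a(x).
$$
Define $X'_a[s]$ in the same way, with the derivative $f'$ in place of $f$.

2. For $a>r$, remove the currents by setting
$$
Y_a[s]=\ell X_a[s]-\sum_{i\le r}\left(\mu_{ai}X_i[s]+\mu'_{ai}X'_i[s]\right).\tag{8}
$$
The $2r$ coefficients are fixed by the $2r$ linear conditions $\langle Y_a[0]X_j[\pm1]\rangle_c=0$, $j\le r$, evaluated on the data.

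3. Compute the sample cumulants
$$
G_{ab}=\frac{\langle Y_a[0]Y_b[1]\rangle_c}{I_2},\qquad C_{abd}=\frac{\langle Y_a[-1]Y_b[0]Y_d[1]\rangle_c}{I_3}.\tag{9}
$$
The constants $I_2$ and $I_3$ depend only on $f$ and are given in Eq. (S5).

4. Solve $\sum_dC_{abd}\tau_d=2G_{ab}$ by least squares and return
$$
\hat c=2\sum_{a,b}\tau_aG_{ab}\tau_b.\tag{10}
$$

The $Y_a$ converge to dimension-two fields, whose span we call $\mathcal S$. We discard redundant observables, so that these fields are linearly independent. We call the observables *complete* if $T\in\mathcal S$.

Our main result is the following bound, proved in Secs. S2 and S3. *For complete observables obeying Eq. (2), and $M$ independent snapshots,*

$$
|\hat c-c|\le\Lambda\left[\ell^{-\omega}+\ell^6\sqrt{\frac{\log(2/\delta)}{M}}\right]\tag{11}
$$

*with probability at least $1-\delta$, whenever the bracket is below a fixed threshold. Neither $\Lambda$ nor the threshold depends on $\ell$, $M$ or $\delta$.*

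Any accuracy $\varepsilon$ is thus reached with a number of snapshots polynomial in $1/\varepsilon$. If the sixth central moments of the window sums are $O(\ell^3)$, as for summable correlations, the second term can be replaced by $\sqrt{\ell^9/(\delta M)}$.

Completeness is easy to control for the standard states (Sec. S4). For a Laughlin edge, two observables suffice: the density $\rho(x)$ and the product $\delta\rho(x)\delta\rho(x+d)$ of its fluctuations, for any sufficiently large fixed $d$. Equation (10) then becomes

$$
\hat c=\frac{8G^3}{C^2}.\tag{12}
$$

This is a lattice counterpart of the fact that $c$ fixes the shape of the distribution of a smeared stress tensor [18].

For Moore–Read and Read–Rezayi edges, $T=T_c+T_n$ has a charged and a neutral part. One further observable suffices, provided that it has a nonzero $T_n$ component once the current is removed. No symmetry forbids this component, and finding that $G$ has rank two confirms completeness. For the Moore–Read edge in the basis $(T_c,T_n)$, one has $G=\mathrm{diag}(\frac12,\frac14)$, $C_{ccc}=1$ and $C_{nnn}=\frac12$. This gives $\tau=(1,1)$ and $\hat c=3/2$, as does every other basis.

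The protocol also tolerates readout errors that are independent between sites and uniform along the edge. In correlators between disjoint windows, such errors replace each $O_a$ by its mean conditioned on the true occupations. This is again a local diagonal observable, so Eq. (11) applies whenever the new set is complete. Atom loss only rescales densities and their products on distinct sites. For these observables it leaves the limit of $\hat c$ unchanged, and the loss rate need not be known.

***Two-point observables.—*** Three further results need no third cumulant.

First, the matrix $\langle X_a[0]X_b[1]\rangle_c$ converges to a matrix of rank $r$ (Sec. S2). For an Abelian edge on which the $J_i$ are the densities of all bosonic modes, this rank equals $c$. For $L_y$ decoupled Luttinger liquids, the chain-resolved densities give a diagonal matrix of rank $L_y$. The rank is therefore additive over chains, unlike the number entropy [5].

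Second, two-point data can certify a neutral mode. On any chiral edge with a conserved charge current, the limiting matrix $G$ obeys

$$
\operatorname{rank}G\ge2\quad\Longrightarrow\quad c\ge\tfrac32.\tag{13}
$$

This does not assume completeness (Sec. S4).

Third, consider a continuum fluid in the lowest Landau level, with a straight edge and $r=1$. Define the line density and the transverse dipole density,

$$
\rho(x)=\int dy\,\chi(y)\,n(x,y),\qquad D(x)=\int dy\,\chi(y)\,y\,n(x,y),
$$

where $\chi=1$ around the edge and falls to zero deep in the bulk. Let $\tilde D=D-\mu\rho-\mu'\partial_x\rho$, with the constants chosen to cancel the $x^{-2}$ and $x^{-3}$ tails of $\langle\tilde D(x)\rho(0)\rangle_c$. Then

$$
c=\frac{8\pi^2}{\ell_B^4}\lim_{x\to\infty}x^4\,\langle\tilde D(x)\tilde D(0)\rangle_c,\tag{14}
$$

where $\ell_B$ is the magnetic length (Sec. S5). This sum rule gives the full central charge, including its non-Abelian part, and is not restricted to model wave functions.

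Equation (14) holds because transverse position equals momentum along the edge. Park and Haldane used this relation for the mean edge dipole [19], whose protection has recently been questioned [20]. Our sum rule concerns fluctuations and does not depend on that mean.

Under the moment condition stated above, the costs at fixed statistical error are as follows.

| Quantity | Data | Snapshots |
|---|---|---|
| Number of currents | $\langle XX\rangle_c$ | $O(\ell^2)$ |
| Neutral-mode test, Eq. (13) | $\langle YY\rangle_c$ | $O(\ell^6)$ |
| $c$ in the lowest Landau level, Eq. (14) | $\langle YY\rangle_c$ | $O(\ell^6)$ |
| $c$ on a lattice, Eq. (10) | $\langle YY\rangle_c$, $\langle YYY\rangle_c$ | $O(\ell^9)$ |

***Exactly solvable case: Hofstadter fermions.—*** For free fermions, the required scaling limit can be derived from the lattice model (Sec. S6). At a hard wall with one edge mode, a combination of the densities on the two outermost chains gives $G=\Gamma_1^2/8\pi^2$ and $C=-\Gamma_1^3/8\pi^3$. The amplitude $\Gamma_1$ depends on the flux, the anisotropy and the Fermi level. Whenever it is nonzero it cancels from Eq. (12), which returns $c=1$. The same calculation confirms Eq. (14) for a filled Landau level.

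***Conclusions.—*** The central charge of a chiral edge is determined by occupation correlations of order at most three. The resulting estimator converges, has a polynomial sample bound, is unbiased by atom loss and resolves non-Abelian values of $c$.

The result has limits. For interacting systems it rests on the edge expansion (2), which we have not derived from Eq. (1). The length $\ell$ must exceed the bulk correlation length and stay below the thermal length. We do not treat the transition region of Ref. [5], or strips so narrow that their edges hybridize. Finally, we have not computed $\Lambda$. The three-point protocol will probably need far more than the few thousand snapshots used in Ref. [5], so the two-point tests are the natural first experiments.

## Supplemental Material

### S1. Asymptotics of the number entropy

Let $N_A$ be the particle number in the left half, with variance $\sigma^2$. Add to it an independent variable uniform on $[-\frac12,\frac12]$. The sum has differential entropy $S_n$ and variance $\sigma^2+\frac1{12}$. Since Gaussians maximize the entropy at fixed variance,

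$$
S_n\le\tfrac12\log\left[2\pi e\left(\sigma^2+\tfrac1{12}\right)\right].\tag{S1}
$$

For a conserved charge in a CFT, $\sigma^2=O(\log L_x)$ [21], which gives Eq. (3).

Now let each atom be detected independently with probability $0<\eta<1$. The detected number has variance $\eta^2\sigma^2+\eta(1-\eta)\langle N_A\rangle=O(L_x)$. By Eq. (S1), its entropy is at most $\frac12\log L_x+O(1)$.

Conversely, its entropy is at least the entropy conditioned on $N_A$. This is the mean entropy of a binomial distribution with $N_A$ trials. By Chebyshev's inequality, $N_A\ge\langle N_A\rangle/2$ except with probability $O(\log L_x/L_x^2)$. The conditional entropy is therefore at least $\frac12\log L_x-O(1)$, and $6S_n/\log L_x\to3$.

### S2. Removing the currents

Choose the basis of currents so that $A_{ij}=\delta_{ij}$ for $i,j\le r$. Then

$$
\langle J_i(x)J_j(0)\rangle=-\frac{\kappa_{ij}}{x^2},\qquad\langle W(x)J_j(0)\rangle=0.\tag{S2}
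$$

The matrix $\kappa$ is positive definite by unitarity. The second relation holds because quasi-primaries of different dimensions are orthogonal [16].

For a field $\phi$, write $\phi[s]=\int f(u-s)\phi(u)\,du$, and define $\phi'[s]$ likewise with $f'$. Rescaling $x=\ell u$ and integrating by parts, Eq. (2) gives

$$
X_a[s]-\langle X_a[s]\rangle=\sum_iA_{ai}J_i[s]+\frac1\ell\Big(W_a[s]-\sum_iB_{ai}J_i'[s]\Big)+\dots
$$

In particular, $\langle X_a[0]X_b[1]\rangle_c\to-I_1(A\kappa A^T)_{ab}$, where $I_1=\iint f(u)f(v)(1+v-u)^{-2}\,du\,dv>0$. This limit has rank $r$.

For $a>r$ define the ideal variables

$$
Y^0_a[s]=\ell\Big(X_a[s]-\sum_{j\le r}A_{aj}X_j[s]\Big)+\sum_{i\le r}\Big(B_{ai}-\sum_{j\le r}A_{aj}B_{ji}\Big)X'_i[s].\tag{S3}
$$

Both $J$ and $\partial J$ cancel in this combination. Its scaling limit is $\tilde W_a[s]$, where $\tilde W_a=W_a-\sum_{j\le r}A_{aj}W_j$. These fields form the basis of $\mathcal S$.

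The $Y^0_a$ involve unknown coefficients and serve only in the proof. Every variable of the form (8) can be written as

$$
Y_a=Y_a^0-\sum_i\left(\gamma_{ai}X_i+\gamma'_{ai}X'_i\right),
$$

so step 2 is equivalently a linear system for $\gamma$ and $\gamma'$. Its coefficients have the limits

$$
\begin{aligned}
\langle X_i[0]X_j[\pm1]\rangle_c&\to-I_1\kappa_{ij},\\
\langle X'_i[0]X_j[\pm1]\rangle_c&\to\pm2I_1'\kappa_{ij},\\
\langle Y^0_a[0]X_j[\pm1]\rangle_c&\to0,
\end{aligned}\tag{S4}
$$

with $I_1'=\iint f(u)f(v)(1+v-u)^{-3}\,du\,dv>0$. In the limit, adding and subtracting the equations for the two signs gives $\gamma\kappa=0$ and $\gamma'\kappa=0$. The limiting system is thus invertible, with solution zero. It follows that $\gamma,\gamma'=O(\ell^{-\omega})$ when exact expectation values are used.

Now set

$$
\begin{aligned}
I_2&=\iint\frac{f(u)f(v)\,du\,dv}{(1+v-u)^4},\\
I_3&=\iiint\frac{f(u)f(v)f(w)\,du\,dv\,dw}{(1+v-u)^2(1+w-v)^2(2+w-u)^2}.
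\end{aligned}\tag{S5}
$$

All cumulants of $X_i$, $X_i'$ and $Y_a^0$ between distinct windows are bounded. Equation (4) therefore gives

$$
G_{ab}=g(\tilde W_a,\tilde W_b)+O(\ell^{-\omega}),\qquad
C_{abd}=\mathcal C(\tilde W_a,\tilde W_b,\tilde W_d)+O(\ell^{-\omega}).\tag{S6}
$$

Equation (S6) uses neither completeness nor independence of the $\tilde W_a$. The ranks $r$ and $\dim\mathcal S$, which Eq. (11) takes as given, can therefore be found by counting the singular values of $\langle XX\rangle_c$ and $G$ that do not tend to zero.

### S3. Extracting the central charge from finitely many snapshots

Subtract the exact means from $X_i[s]$, $X'_i[s]$ and $Y^0_a[s]$. This does not change any sample cumulant of order two or three. Form all products of one, two or three of these variables taken from distinct windows, and let $\hat{\mathbf z}$ be the vector of their sample averages. Its length does not depend on $\ell$.

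Up to third order, centered moments are cumulants. Hence $\langle\hat{\mathbf z}\rangle=\mathbf z_*+O(\ell^{-\omega})$, where $\mathbf z_*$ collects the CFT values.

The protocol computes $\hat c=F(\hat{\mathbf z})$ for a rational function $F$ that does not depend on $\ell$. We check that $F$ is regular at $\mathbf z_*$.

- Sample cumulants are polynomials in $\hat{\mathbf z}$.
- The coefficients $\gamma,\gamma'$ solve a linear system that is invertible at $\mathbf z_*$, by Eq. (S4).
- $G$ and $C$ are polynomials in $\gamma$, $\gamma'$ and the cumulants.
- The least-squares solution is regular wherever $\tau\mapsto\sum_dC_{abd}\tau_d$ is injective. This holds at $\mathbf z_*$. Indeed, if $\mathcal C(\tau,W,W')=0$ for all $W,W'\in\mathcal S$, then $W=T$ and $W'=\tau$ give $2g(\tau,\tau)=0$.

Thus $F$ is Lipschitz in a fixed neighborhood of $\mathbf z_*$. By Eqs. (6) and (7), $F(\mathbf z_*)=c$.

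It remains to bound the sampling error. Each window sum is $O(\ell)$ in magnitude and each $Y^0_a$ is $O(\ell^2)$, so each product is $O(\ell^6)$. Hoeffding's inequality [22] and a union bound over the components give

$$
\|\hat{\mathbf z}-\langle\hat{\mathbf z}\rangle\|=O\left(\ell^6\sqrt{\log(2/\delta)/M}\right)
$$

with probability at least $1-\delta$. This proves Eq. (11).

Under the sixth-moment condition, the centered variables obey $\|X\|_6,\|X'\|_6=O(\ell^{1/2})$, and hence $\|Y^0\|_6=O(\ell^{3/2})$. By Hölder's inequality, products of type $XX$, $Y^0Y^0$ and $Y^0Y^0Y^0$ have variances $O(\ell^2)$, $O(\ell^6)$ and $O(\ell^9)$. Replacing a $Y^0$ by $X$ or $X'$ only lowers these bounds. Chebyshev's inequality gives the improved error term and the costs in the table.

### S4. Completeness of the observables

Diagonal observables conserve particle number, so Eq. (2) contains only fields of zero charge. Let $J$ be the charge current and $T_c\propto\;:\!JJ\!:$ its stress tensor, which has central charge one.

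On a Laughlin edge, the fields of zero charge are generated by $J$. At dimension two they are $\partial J$ and $T_c=T$. On Moore–Read and Read–Rezayi edges, the vacuum sector of the Majorana or parafermion theory adds no field at dimension one and only $T_n$ at dimension two [2,3].

Consider the observable $\delta\rho(x)\delta\rho(x+d)$. The operator product of two fields of dimensions $\Delta_1$ and $\Delta_2$ contains a field of dimension $\Delta$ with a coefficient proportional to $d^{\Delta-\Delta_1-\Delta_2}$. Here $\Delta_1,\Delta_2\ge1$, so the current component is $O(1/d)$. Only $J\times J$ contributes at order $d^0$ to dimension two. After removal of the current,

$$
\tilde W=\lambda T_c+O(1/d),\qquad\lambda\ne0.
$$

For large fixed $d$, this field spans $T$ on a Laughlin edge. On the other edges, it spans $\{T_c,T_n\}$ together with any given field that has a nonzero $T_n$ component. Since this space is two-dimensional, $\operatorname{rank}G=2$ implies completeness.

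To prove Eq. (13), note that $T-T_c$ generates a unitary Virasoro algebra with central charge $c-1$ [23]. Such a central charge is either zero or at least $\frac12$ [24]. If it is zero, $T-T_c$ has zero norm and vanishes. A state of zero charge annihilated by all positive modes of $J$ then has dimension zero and is the vacuum. All fields of zero charge are therefore generated by $J$, and $\operatorname{rank}G\le1$. Rank two or more thus forces $c\ge3/2$.

### S5. Dipole sum rule

Place the fluid on a cylinder of circumference $L$ along $x$, and set $\hbar=1$. A lowest-Landau-level orbital of momentum $k$ is centered at $y=\ell_B^2k$, for a suitable orientation. The projection of $\sum_jy_j$ is therefore exactly $\ell_B^2$ times the total momentum.

Consider number-conserving excitations of one edge in its vacuum sector. Their momentum relative to the ground state is $\pm2\pi L_0/L$, where $L_n$ denotes the Virasoro modes. They do not change the density deep in the bulk, where $\chi\ne1$. On these states,

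$$
\int D\,dx=\pm\frac{2\pi\ell_B^2}{L}L_0+\text{const}.\tag{S7}
$$

We can also integrate the expansion (2) of $D$. The current gives the conserved edge charge, and its derivative gives zero. Under the map $z=e^{2\pi ix/L}$, the dimension-two field $W$ gives $-(4\pi^2/L)W_0+\text{const}$, where $W_0$ is its zero mode on the plane. Higher fields contribute $O(L^{-2})$.

Comparing with Eq. (S7) at order $1/L$ yields

$$
W_0=\lambda L_0,\qquad|\lambda|=\frac{\ell_B^2}{2\pi}.
$$

No constant remains, because both operators annihilate the vacuum. Apply this identity to $L_{-2}|0\rangle=|T\rangle$. Since $[L_{-2},W_0]=-2W_{-2}$, the left side gives $2|W\rangle$, while the right side gives $2\lambda|T\rangle$. Hence $W=\lambda T$.

The integral of $\rho$ is constant on the same states, so the same argument shows that $\rho$ has no quasi-primary part of dimension two. It follows that $\tilde D=\text{const}+\lambda T+\dots$, and

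$$
\langle\tilde D(x)\tilde D(0)\rangle_c\simeq\frac{\lambda^2c}{2x^4}=\frac{c\,\ell_B^4}{8\pi^2x^4}.
$$

This is Eq. (14). It also shows that $\{\rho,D\}$ is complete for every such edge.

### S6. Free fermions at a hard wall

Consider the hopping part of Eq. (1) for fermions on the half-plane $y\ge1$. Densities are gauge invariant, so we may use a gauge that is uniform along $x$. The edge mode is a real normalized solution of

$$
\epsilon_y(k)u_y-t_y(u_{y+1}+u_{y-1})=E(k)u_y,\qquad u_0=0,
$$

with $\epsilon_y(k)=-2t_x\cos(k-2\pi\alpha y)$. Suppose that the Fermi level lies in a bulk gap and is crossed once, at $k_F$, with nonzero velocity. We orient $x$ so that $k<k_F$ is occupied.

The projector onto occupied states is smooth in $k$, apart from the term $u_y(k)u_{y'}(k)$ that switches off at $k_F$. Repeated integration by parts gives the asymptotic series

$$
\langle\hat c^\dagger_{0,y'}\hat c_{x,y}\rangle\simeq e^{ik_Fx}\sum_{n\ge0}\frac{\partial_k^n(u_yu_{y'})|_{k_F}}{n!}\,m_n(x),\qquad m_n(x)=\frac{n!\,i^n}{2\pi i\,x^{n+1}}.\tag{S8}
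$$

By Wick's theorem, a cumulant of $q$ observables $\sum_yh_y\hat n_{x,y}$ in distinct columns is $(-1)^{q-1}$ times a sum over closed loops of this propagator. The phases $e^{ik_Fx}$ cancel around each loop. With momenta measured from $k_F$, each observable contributes a vertex

$$
\sum_yh_yu_y(k)u_y(k')=\Gamma_0+\Gamma_1\frac{k+k'}2+\dots
$$

A factor $k^n$ on a line of length $x$ is replaced by $m_n(x)$. Each further power of momentum thus costs one power of distance, which is the scaling of Eq. (2) with $\omega=1$.

Take $O_1=\hat n_{x,1}$, which has $\Gamma_0=u_1^2\neq0$ and the two-point tail $-u_1^4/4\pi^2x^2$. Define

$$
R(k)=\frac{u_2^2}{u_1^2}=\frac{[\epsilon_1(k)-E(k)]^2}{t_y^2},\qquad w(x)=\hat n_{x,2}-R(k_F)\,\hat n_{x,1}.
$$

The observable $w$ has $\Gamma_0=0$ and $\Gamma_1=u_1^2R'(k_F)$. Its correlation with $O_1$ has no $x^{-3}$ term, since $m_1(x)m_0(-x)+m_0(x)m_1(-x)=0$. This verifies Eq. (S2). Its two-point function is

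$$
\langle w(x)w(0)\rangle_c\simeq-\frac{\Gamma_1^2}4\left[m_2(x)m_0(-x)+2m_1(x)m_1(-x)+m_0(x)m_2(-x)\right]=\frac{\Gamma_1^2}{8\pi^2x^4}.
$$

For three points, let $(p_1,p_2,p_3)=(1/x_{12},1/x_{23},1/x_{31})$ and $\Pi=p_1p_2p_3$. The three distances sum to zero, so $\sum_{i<j}p_ip_j=0$ and $\sum_{i\ne j}p_i^2p_j=-3\Pi$. The product of the vertices is

$$
\frac{\Gamma_1^3}8\Big(\sum_{i\ne j}k_i^2k_j+2k_1k_2k_3\Big).
$$

Equation (S8) replaces $k_i$ by $ip_i$ and $k_i^2$ by $-2p_i^2$, which turns this into $i\Gamma_1^3\Pi/2$. It also supplies an overall factor $\Pi/(2\pi i)^3$. The two orientations of the loop contribute equally, so

$$
\langle w(x_1)w(x_2)w(x_3)\rangle_c\simeq-\frac{\Gamma_1^3}{8\pi^3\,x_{12}^2x_{13}^2x_{23}^2}.
$$

Hence $8G^3/C^2\to1$ whenever $R'(k_F)\ne0$.

For a filled Landau level, with $y$ measured from the edge, the dipole vertex is $\frac12\ell_B^2(k+k')e^{-\ell_B^2(k-k')^2/4}$. Thus $\Gamma_0=0$ and $\Gamma_1=\ell_B^2$, and Eq. (14) gives $c=1$.
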